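# Sign and Maximal Size of Cavity-Modified Magnetic Exchange to All Orders in the Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum field of a cavity changes the magnetic exchange $J$ of a Mott insulator. Grunwald *et al.* resummed this effect at second order in the hopping $t$, evaluated it for two lossless planar cavities, and proposed the frequency-integrated photonic density of states as the figure of merit. We treat the half-filled bipartite Hubbard model to all orders in both the hopping and the light-matter coupling, in a reciprocal nonmagnetic cavity of arbitrary shape, dispersion and loss. We prove that $J$ is a monotone functional of the permittivity at imaginary frequency. No such cavity reduces $J$, and no patterned resonator outperforms a solid block of the same material. A resummation of world-line loops bounds $J$ from both sides at any $t/U$ and gives the leading surface-cavity shift on the infinite square lattice in closed form. The integrated density of states cancels exactly against static screening. For a Fabry-Pérot cavity of width $d$, this turns the predicted $d^{-3}$ suppression into a $d^{-4}$ enhancement. For the parameters of Grunwald *et al.*, no substrate at least 1 nm away raises the exchange of a bond by more than 0.73%.

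## I. Introduction

Dark cavities can alter quantum materials without external driving [2]. Magnetic exchange is a natural target, because it arises from virtual charge motion [3]. Grunwald *et al.* [1] gave a multimode theory of this effect, combining static screening with a dressing of the hopping. They found a suppression of $J$ between distant mirrors and an enhancement above a plasmonic surface. They attributed the strength of the effect to a generalized Purcell factor, the frequency integral of the photonic density of states (PDOS) relative to free space. The approach has been applied to NiI$_2$ [4].

That theory stops at order $t^2$. It does not determine the sign of the effect in a general cavity, or which cavity is best. Later work uses Gutzwiller theory for the Mott transition, in a model without static image attraction [5]. Sánchez Martínez *et al.* [6] derived an imaginary-frequency action for general lossy cavities and applied it to an electron gas in the random-phase approximation. In the related Holstein-Hubbard model, an enhancement of $J$ is known from perturbation theory and small clusters [7]. In photonics, the integrated PDOS is known to be an electrostatic quantity [8,9], and monotonicity in the size of a body bounds both this quantity and perturbative Casimir-Polder interactions [9,10]. The importance of electrostatics for vacuum shifts of a single dipole was stressed in Ref. [11].

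Here we establish monotonicity for the exact exchange energy of the interacting lattice problem. This fixes the sign of the effect and solves the design problem over all geometries. We also obtain matching upper and lower bounds on $J$, whose lowest-order term is the formula of Ref. [1].

Section II collects the electrodynamics, and Sec. III derives the general results. Section IV evaluates them for mirrors and surfaces. Section V extends monotonicity to the antiferromagnetic ground state on arbitrary lattices, in the quasistatic limit. Longer derivations are given in the appendices.

## II. Cavity Electrodynamics at Imaginary Frequency

We set $\hbar=c=\epsilon_0=1$ and $\alpha=e^2/4\pi$. The cavity is a linear, passive, reciprocal and nonmagnetic medium. Its permittivity $\varepsilon(\mathbf r,i\xi)$ is then real and symmetric, with $\varepsilon\ge1$ for $\xi>0$. It may be anisotropic, in which case inequalities refer to quadratic forms.

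The Green tensor $G(i\xi)=[\nabla\times\nabla\times+\,\xi^2\varepsilon]^{-1}$ is the inverse of a positive operator. With $\langle\cdot,\cdot\rangle$ the $L^2$ product,

$$
\langle \mathbf j,G\,\mathbf j\rangle=\sup_{\mathbf A}\Big\{2\,\mathrm{Re}\langle \mathbf j,\mathbf A\rangle-\|\nabla\times\mathbf A\|^2-\xi^2\langle\mathbf A,\varepsilon\mathbf A\rangle\Big\}. \tag{1}
$$

Hence $G$ decreases when $\varepsilon$ increases. A perfect conductor in a region $\mathcal D$ corresponds to restricting the supremum to fields that vanish in $\mathcal D$. It gives the smallest $G$ of all media contained in $\mathcal D$.

The cavity modes $\mathbf f_\lambda$, which can be chosen real, enter through the pole expansion

$$
G(i\xi)=\frac{R}{\xi^2}+\sum_\lambda\frac{\mathbf f_\lambda\otimes\mathbf f_\lambda}{\omega_\lambda^2+\xi^2},\qquad \langle\mathbf P,R\,\mathbf P\rangle=\langle\nabla\!\cdot\!\mathbf P,W\,\nabla\!\cdot\!\mathbf P\rangle , \tag{2}
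$$

where $W$ is the statically screened Coulomb kernel. For lossless media, these residues are derived in Appendix B of Ref. [1]. For absorbing media, Eq. (2) is the Kramers-Kronig relation of macroscopic QED, with $\sum_\lambda\mathbf f_\lambda\otimes\mathbf f_\lambda\,\delta(\omega-\omega_\lambda)=(2\omega/\pi)\,\mathrm{Im}\,G(\omega)$ [12]. We keep the modes discrete in intermediate steps. The final expressions involve only $G(i\xi)$.

Let $\mathbf P$ be smooth and supported outside the medium. Using $\varepsilon\ge1$ and the trial field $\mathbf A=\mathbf P/\xi^2$ in Eq. (1) gives

$$\|\mathbf P\|^2-\xi^{-2}\|\nabla\times\mathbf P\|^2\le\xi^2\langle\mathbf P,G\mathbf P\rangle\le\|\mathbf P\|^2 .$$

Letting $\xi\to\infty$ in Eq. (2), we obtain

$$
\langle\mathbf P,R\,\mathbf P\rangle+\sum_\lambda\langle\mathbf P,\mathbf f_\lambda\rangle^2=\|\mathbf P\|^2 \tag{3}
$$

for every cavity. This is the sum rule of Refs. [8,9] for an extended source.

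## III. Cavity Modifications to All Orders in the Hopping

### A. Electronic theory

We start from the dynamical Weyl gauge Hamiltonian of Ref. [1], without the dipole approximation and without truncating $W$ to an on-site term:

$$
H=-t\sum_{\langle ij\rangle\sigma}\big(e^{i\theta_{ij}}c^\dagger_{i\sigma}c_{j\sigma}+\mathrm{h.c.}\big)+\frac12\sum_{ij}(u_{ij}+W_{ij})\,q_iq_j+\sum_\lambda\omega_\lambda a^\dagger_\lambda a_\lambda . \tag{4}
$$

Here $q_i=1-n_i$, and $W_{ij}$ is the screened interaction between orbital charges. The symmetric matrix $u$ is independent of the cavity and is chosen to reproduce the desired bare interaction. For a smooth, compactly supported orbital density $w$, a hop changes the polarization by $\mathbf P_{ij}(\mathbf r)=-e\int_{\mathbf R_j}^{\mathbf R_i}d\mathbf l\,w(\mathbf r-\mathbf l)$. The Peierls phase is

$$\theta_{ij}=\sum_\lambda g_{ij,\lambda}(a_\lambda+a_\lambda^\dagger),\qquad g_{ij,\lambda}=\frac{\langle\mathbf P_{ij},\mathbf f_\lambda\rangle}{\sqrt{2\omega_\lambda}} .$$

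The lattice is connected, bipartite and half filled, with coordination number $\nu$ and $t>0$.

The fully polarized state does not couple to the cavity and has energy $E_{\rm F}=0$. With $E_1$ the lowest energy for one reversed spin, we define

$$
J=(E_{\rm F}-E_1)/\nu . \tag{5}
$$

For a dimer, this is the singlet-triplet splitting used in Ref. [1]. For a Heisenberg model, it is the exchange constant. At any $t/U$, $\nu J$ is the Zeeman energy at which a magnon of the polarized state becomes soft, and exchange constants are measured from this magnon in high fields [13]. Beyond order $t^2$, Eq. (5) includes multi-spin processes.

### B. Monotonicity

A state with one reversed spin contains one down electron and one up hole. We expand in their hopping and integrate out the field, as in Feynman's treatment of the polaron [14]. Appendix A gives

$$
\nu J=\lim_{\beta\to\infty}\frac1\beta\ln Z(\beta),\qquad Z(\beta)=\sum_\Gamma t^{\,n(\Gamma)}e^{-S[\Gamma]}, \tag{6}
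$$

$$
S[\Gamma]=\frac12\int_0^\beta d\tau\,q\cdot u\,q+\frac12\int_{-\infty}^\infty\frac{d\xi}{2\pi}\,\langle\mathbf j_\xi,G(i|\xi|)\,\mathbf j_\xi\rangle . \tag{7}
$$

The paths $\Gamma$ start with both particles on a fixed site and end with both on any common site. The sum includes integrals over the $n$ hopping times $\tau_m$, and $\mathbf j_\xi=\sum_m\mathbf P_me^{i\xi\tau_m}$ is the current of the path. Equation (7) is a lattice counterpart of the action of Ref. [6], and it contains the diamagnetic terms exactly.

Every term in Eq. (6) is positive. By Eq. (1), every term is also nondecreasing in $\varepsilon$. Therefore, at any hopping and coupling strength and with full retardation,

$$
\boxed{\;\varepsilon_1(\mathbf r,i\xi)\le\varepsilon_2(\mathbf r,i\xi)\ \text{ for all }\mathbf r,\xi\quad\Longrightarrow\quad J[\varepsilon_1]\le J[\varepsilon_2].\;} \tag{8}
$$

In particular, every cavity contained in a region $\mathcal D$ satisfies

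$$
J_0\le J\le J_{\mathcal D}, \tag{9}
$$

where $J_0$ is the free-space value and $J_{\mathcal D}$ is the value for a perfect conductor filling $\mathcal D$. Both ends belong to the class considered, the upper one as a limit, so neither can be improved. For a given material, the best design fills all of $\mathcal D$. Carving tips, gratings or split rings out of this block cannot increase $J$, whatever resonances they create.

The best material follows as well. A passive medium has $\varepsilon(i\xi)-1=\omega_p^2\int d\mu(\omega)/(\omega^2+\xi^2)$ with a probability measure $\mu$. The integrand is concave in $\omega^{-2}$, so Jensen's inequality gives

$$
\varepsilon(i\xi)-1\le\Big[\frac1{\varepsilon(0)-1}+\frac{\xi^2}{\omega_p^2}\Big]^{-1}. \tag{10}
$$

At fixed $\varepsilon(0)$ and total oscillator strength $\omega_p^2$, a single undamped oscillator is therefore optimal.

Equation (8) compares two complete theories and needs no ultraviolet subtraction. For explicit values we follow Ref. [1], absorbing the free-space field into the electronic parameters and taking pointlike orbitals. The action becomes the time integral of the bare interaction minus

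$$\Phi=S|_{\varepsilon=1}-S\ge0 .$$

We then define $\nu J$ as the abscissa of convergence of the Laplace transform of $Z$. The proofs use only positive weights and a quadratic action, so they hold in both versions. In the quasistatic limit $c\to\infty$ there is nothing to subtract. With retardation, we use the subtracted version only for the dimer.

### C. Loop resummation

A path decomposes into loops $C$, during which the particles are apart, and waiting intervals, which cost no action. Let $\tau_C$ be the duration of a loop. Let $\eta(C)$ be the supremum of

$$\big|S[C\cup\Gamma']-S[C]-S[\Gamma']\big|$$

over all loop sequences $\Gamma'$ that end before $C$ starts. We sum over single loops that start at a given site and time:

$$
\Sigma_-(E)=\sum_Ct^{\,n(C)}e^{-E\tau_C-S[C]},\qquad
\Sigma_+(E)=\sum_Ct^{\,n(C)}e^{-E\tau_C-S[C]}\cosh\eta(C). \tag{11}
$$

Assume that these sums do not depend on the site. This holds for a dimer in any cavity and for a square lattice parallel to a planar one. Appendix B proves

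$$
E_-\le\nu J\le E_+,\qquad E_\pm=\inf\{E>0:\Sigma_\pm(E)<E\}. \tag{12}
$$

Dropping interactions between loops resembles the noninteracting-blip approximation [15]. Here it gives a lower bound, with an error of second order in $\eta$.

For the dimer, a path is specified by the transferred charge $p(\tau)\in\{0,\pm1\}$, and $\mathbf j_\xi=-i\xi p_\xi\mathbf P$. With $G_0$ the free-space Green tensor,

$$
\Phi=\int_{-\infty}^\infty\frac{d\xi}{2\pi}\,\Delta(|\xi|)\,|p_\xi|^2,\qquad
\Delta(\xi)=\frac{\xi^2}{2}\langle\mathbf P,[G_0-G]\,\mathbf P\rangle\ge0 . \tag{13}
$$

By Eq. (2), $\Delta(0)=U_0-U$, where $U_0$ and $U$ are the bare and screened energies of a doublon-hole pair on the bond. There are four loops of each duration, because either particle can make either hop. The lower bound $J_-$ therefore solves

$$
J_-=4t^2\int_0^\infty d\tau\,e^{-(U_0+J_-)\tau+\Phi(\tau)},\qquad
\Phi(\tau)=\frac2\pi\int_0^\infty d\xi\,\Delta(\xi)\frac{1-\cos\xi\tau}{\xi^2}. \tag{14}
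$$

For any quasistatic cavity with $\Delta(0)<U$, Appendix B gives

$$
J_-\le J\le\frac{J_-}{1-\Delta(0)^2/U^2}\qquad\text{for all }t. \tag{15}
$$

### D. Figure of merit

Dropping $J_-$ from the exponent of Eq. (14) gives the term of order $t^2$. In terms of modes it reads

$$
J\simeq4t^2\int_0^\infty d\tau\,\exp\Big[-U\tau+P_0\int d\omega\,\frac{\Delta\rho(\omega)}{\omega}\big(e^{-\omega\tau}-1\big)\Big],
$$

which is the formula of Ref. [1]. Here $P_0=e^2a^2/2$, $a$ is the bond length, and $\Delta\rho$ is the PDOS of the bond-averaged field relative to free space.

Equation (3) states that $U+\sum_\lambda\omega_\lambda g_\lambda^2$ is the same in every cavity. Thus

$$
P_0\int_0^\infty d\omega\,\Delta\rho(\omega)=U_0-U . \tag{16}
$$

The generalized Purcell factor cancels the screening term identically. Reference [1] observed this cancellation for purely longitudinal modes, but it holds in every geometry. What remains, to first order, is

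$$
\frac{J-J_0}{J_0}\simeq\mathcal F=\frac{P_0}{U_0}\int_0^\infty d\omega\,\Delta\rho(\omega)\frac{\omega}{\omega+U_0}
=\frac2\pi\int_0^\infty d\xi\,\frac{\Delta(\xi)}{U_0^2+\xi^2}. \tag{17}
$$

This has the form of a Casimir-Polder shift [16]. If $\Delta(\xi)\le\bar\Delta<U_0$, then $0\le\Phi(\tau)\le\bar\Delta\tau$. At order $t^2$, the error of Eq. (17) then lies between $0$ and $\bar\Delta^2/[U_0(U_0-\bar\Delta)]$.

## IV. Magnetic Exchange in Specific Cavities

### A. Fabry-Pérot cavity

For an ideal mirror at distance $z$, the image construction of Appendix C gives $\Delta(\xi)=\Delta_{\rm m}(\xi;2z)$, where

$$
\Delta_{\rm m}(\xi;D)=\alpha\Big[Y(0)-Y(a)+\xi^2\!\int_0^a\!dx\,(a-x)Y(x)\Big],\qquad
Y(x)=\frac{e^{-\xi\sqrt{D^2+x^2}}}{\sqrt{D^2+x^2}} . \tag{18}
$$

At the center of two mirrors a distance $d$ apart, $\Delta(\xi)=2\sum_{n\ge1}(-1)^{n+1}\Delta_{\rm m}(\xi;nd)$. For $d\gg a$, this yields

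$$
\mathcal F=\frac{3\zeta(3)}{4}\frac{\alpha a^2}{U_0d^3}\quad(U_0d\ll1),\qquad
\mathcal F=\frac{7\pi^3}{90}\frac{\alpha a^2}{U_0^2d^4}\quad(U_0d\gg1). \tag{19}
$$

The crossover length is $1/U_0\approx40$ nm for $U_0=5$ eV. Reference [1] neglected screening in this geometry and found a suppression proportional to $d^{-3}$. The image term is small, but it has the same scaling and cancels that suppression by Eq. (16). Wide resonators remain ineffective, but the effect has the opposite sign and decays faster.

Planar mirrors also limit all other designs. Suppose all cavity material is at least a distance $z$ from the plane of the layer, on one side ($m=1$) or on both ($m=2$). Equation (1) and Appendix C give

$$\Delta(\xi)\le\bar\Delta\equiv3\exp(-1)\,m\,\kappa,\qquad \kappa=\frac{\alpha a^2}{16z^3}.$$

Parseval's identity in Eq. (13) then gives $\Phi\le\bar\Delta\int p^2d\tau$ for every dimer path. Hence $J\le J_0(U_0-\bar\Delta)$, where $J_0(U)=\frac12(\sqrt{U^2+16t^2}-U)$. Since $UJ_0(U)=4t^2-J_0(U)^2$ increases with $U$, we obtain for $\bar\Delta<U_0$

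$$
\boxed{\;0\le\frac{J-J_0}{J_0}\le\frac{\bar\Delta}{U_0-\bar\Delta}.\;} \tag{20}
$$

This holds for the dimer at all $t$, and therefore for each lattice bond at order $t^2$. It includes retardation and loss, and it does not use the dipole approximation.

### B. Surface cavity

Above a half-space in the quasistatic limit, $\Delta(\xi)=\Delta_{\rm m}(0;2z)\,[\varepsilon(i\xi)-1]/[\varepsilon(i\xi)+1]$. For an undamped metal with surface plasmon frequency $\omega_s$, the second factor is $\omega_s^2/(\omega_s^2+\xi^2)$, and

$$
\mathcal F=\frac{\Delta_{\rm m}(0;2z)}{U_0}\,\frac{\omega_s}{\omega_s+U_0}. \tag{21}
$$

All such metals have the same generalized Purcell factor, yet $\mathcal F$ vanishes as $\omega_s\to0$.

The loop bounds also solve the infinite square lattice with a bare on-site repulsion $U_0$. Write $\langle\cdot\rangle_{\mathbf k}$ for the Brillouin-zone average and

$$\Omega_{\mathbf k}=U_0+4J_0-4t(\cos k_x+\cos k_y).$$

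The bare exchange $J_0$ is fixed by $\langle\Omega_{\mathbf k}^{-1}\rangle_{\mathbf k}=1/U_0$ with $\Omega_{\mathbf k}>0$. Appendix D shows that the two bounds in Eq. (12) agree at order $z^{-3}$. For any fixed $t$, $U_0$ and $\omega_s$,

$$
J-J_0=\frac{\kappa}{4\,\langle\Omega_{\mathbf k}^{-2}\rangle_{\mathbf k}}
\Big\langle\frac{|\nabla_{\mathbf k}\Omega_{\mathbf k}|^2}{\Omega_{\mathbf k}^4}\,\frac{\omega_s}{\omega_s+\Omega_{\mathbf k}}\Big\rangle_{\mathbf k}+O(z^{-4}). \tag{22}
$$

With $b=U_0/(U_0+\omega_s)$, the strong-coupling expansion of this term is

$$
\frac{J-J_0}{J_0}=\frac{\kappa(1-b)}{U_0}\Big[1+(36+32b+12b^2)\frac{t^2}{U_0^2}+O\Big(\frac{t^4}{U_0^4}\Big)\Big]. \tag{23}
$$

For gold ($\omega_s=6.68$ eV), $U_0=5$ eV and $4t^2/U_0=100$ meV, the first correction in the bracket is 26%. A theory at order $t^2$ misses this contribution.

### C. Spectroscopic limits

We take the parameters of Ref. [1], $a=6$ Å and $U_0=5$ eV, at $z=1$ nm, where that work places the limit of the macroscopic description. Then $\kappa=32.4$ meV and $\Delta_{\rm m}(0;2z)=30.4$ meV. For a metal substrate, Eq. (15) fixes the dimer exchange to a relative accuracy of $4\times10^{-5}$ at every $t$.

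| Environment | $\Delta J/J_0$ (quasistatic, order $t^2$) | Bound (20) |
|---|---|---|
| Doped Ge, $\omega_s=0.1$ eV | 0.012% | 0.73% |
| Gold | 0.35% | 0.73% |
| One ideal mirror (best one-sided cavity) | 0.61% | 0.73% |
| Two ideal mirrors (best cavity) | 1.1% | 1.46% |

Flat gold already reaches more than half of the one-sided optimum. The few-percent enhancement discussed in Ref. [1] is not available for a bond at $z\ge1$ nm with any substrate. That work estimates a Raman sensitivity of 0.1% in $J$. By Eq. (20), reaching it requires cavity material within 2.5 nm of the layer. Equation (8) also predicts that removing part of a substrate, at fixed distance, cannot raise $J$.

## V. The Antiferromagnetic Ground State

With many reversed spins, or on a frustrated lattice, the path weights acquire fermionic signs. Monotonicity nevertheless survives in the quasistatic limit.

Consider any finite half-filled lattice with arbitrary hopping amplitudes and bare density interactions. Let $E_N$ be the lowest energy with $N$ reversed spins. Appendix E proves

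$$
\varepsilon_1\le\varepsilon_2\quad\Longrightarrow\quad (E_{\rm F}-E_N)[\varepsilon_1]\le(E_{\rm F}-E_N)[\varepsilon_2]\qquad\text{for every }N. \tag{24}
$$

The same holds for the free energies at any temperature. The magnetic binding energy of the ground state is therefore monotone. So is the saturation field $\max_{N\ge1}(E_{\rm F}-E_N)/N$, even when magnons form bound states. The optimal geometry and material of Sec. III B maximize both quantities.

## VI. Conclusion

The exchange energy of a half-filled bipartite Hubbard model is monotone in the imaginary-frequency permittivity of its surroundings, to all orders in hopping and coupling. The design rule is to fill the available space, as close to the layer as possible, with a material that remains polarizable at frequencies of order $U_0$. Equations (12), (15) and (22) give the shift beyond order $t^2$ with controlled errors, and Eq. (20) limits what any cavity can achieve for a bond.

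These statements concern a single band of rigid orbitals coupled to the field through charge and orbital current. They do not cover magnetic or nonreciprocal cavities, structural changes, multi-orbital exchange or doping. Reducing $J$ below its free-space value requires some ingredient outside this model. Whether Eq. (24) survives retardation remains open.

## Appendix A: Path Representation

Set $c_{i\uparrow}=s_ih_i^\dagger$, with $s_i=\pm1$ on the two sublattices. For neighbors, $c^\dagger_{i\uparrow}c_{j\uparrow}=h_j^\dagger h_i$. The hole therefore hops with amplitude $-t$ and opposite charge. The hole and the down electron are distinguishable, so no exchange signs occur. The charges $q_i$ vanish exactly when the two share a site.

Represent the oscillators in the basis where $i(a_\lambda-a_\lambda^\dagger)$ is diagonal. The free oscillator propagator has a positive kernel, and each $e^{i\theta_{ij}}$ is a translation. Hopping connects all configurations. By the Perron-Frobenius theorem, the lowest state of the sector is strictly positive. It thus has positive overlap with each state $|x;0\rangle$, which has both particles at $x$ and the field in its vacuum. It follows that

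$$Z(\beta)=\sum_y\langle y;0|e^{-\beta H}|x;0\rangle$$

grows at the rate $-E_1=\nu J$.

In the Dyson expansion in $t$, a path has weight $t^n\exp[-\frac12\int q\cdot(u+W)q\,d\tau]$ multiplied by the Gaussian average

$$
\Big\langle \mathcal T\prod_me^{i\theta_m(\tau_m)}\Big\rangle=\exp\Big[-\frac12\sum_{\lambda,m,m'}g_{m\lambda}g_{m'\lambda}e^{-\omega_\lambda|\tau_m-\tau_{m'}|}\Big]. \tag{A1}
$$

Since $e^{-\omega|\tau|}/2\omega=\int\frac{d\xi}{2\pi}e^{i\xi\tau}/(\omega^2+\xi^2)$, this exponent is the contribution of the mode sum in Eq. (2) to $-S$.

The charge density $\varrho$ vanishes at both ends of the path, so continuity gives $\nabla\cdot\mathbf j_\xi=i\xi\varrho_\xi$. By Parseval's identity, the term $R/\xi^2$ contributes $\frac12\int q\cdot Wq\,d\tau$ to $S$. This proves Eqs. (6) and (7).

## Appendix B: Loop Bounds

### 1. General case

Interchange the electron and hole world lines within one loop. This preserves the endpoints, the number of hops and the action of that loop, and it reverses its current. We may therefore average each term of $Z$ over independent orientations $\sigma_k=\pm1$ of its loops $C_1,\dots,C_L$. Because $S$ is quadratic,

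$$S=\sum_kS[C_k]+\sum_{l<k}\sigma_k\sigma_lI_{kl}.$$

The second sum has zero mean. By Jensen's inequality, the average of $\exp(-\sum_{l<k}\sigma_k\sigma_lI_{kl})$ is at least one.

For the upper bound, average over the last orientation first. This gives $\cosh(\sum_{l<L}\sigma_lI_{Ll})\le\cosh\eta(C_L)$, and the right side does not depend on the other orientations. Repeating the step bounds the average by $\prod_k\cosh\eta(C_k)$.

Both bounds factorize over loops. In the Laplace transform, each of the $L+1$ waiting intervals contributes $1/E$. Hence

$$
\sum_{L\ge0}\frac{\Sigma_-(E)^L}{E^{L+1}}\le\int_0^\infty d\beta\,e^{-\beta E}Z(\beta)\le\sum_{L\ge0}\frac{\Sigma_+(E)^L}{E^{L+1}} .
$$

Comparing the abscissas of convergence proves Eq. (12).

### 2. Quasistatic dimer

By Eq. (A1), a loop on $[0,\tau]$ has action $U\tau+\varphi(\tau)$, where $\varphi(\tau)=\sum_\lambda g_\lambda^2(1-e^{-\omega_\lambda\tau})$. Its interaction with earlier loops on intervals $[\tau_l,\tau_l']$ is

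$$
\pm\sum_\lambda g_\lambda^2(1-e^{-\omega_\lambda\tau})\sum_l\sigma_l\big(e^{\omega_\lambda\tau_l'}-e^{\omega_\lambda\tau_l}\big).
$$

These intervals are disjoint and lie at negative times, so the inner sum has modulus at most one. Thus $\eta\le\varphi(\tau)\le\Delta(0)\tau$, where the last step uses Eq. (16).

Since $\Sigma_+$ is decreasing and $\Sigma_-(E_-)=E_-$, we have $E_+/E_-\le\Sigma_+(E_-)/\Sigma_-(E_-)$. This ratio is at most the mean of $\cosh[\Delta(0)\tau]$ with weight $e^{-U\tau}e^{-E_-\tau-\varphi(\tau)}$. The second factor of the weight decreases with $\tau$, so removing it raises the mean of an increasing function. Therefore

$$\frac{E_+}{E_-}\le U\int_0^\infty d\tau\,e^{-U\tau}\cosh[\Delta(0)\tau]=\frac1{1-\Delta(0)^2/U^2},$$

which is Eq. (15).

## Appendix C: Ideal Mirrors

In free space, $G_0=(1-\xi^{-2}\nabla\nabla)\,e^{-\xi r}/4\pi r$. The image of a polarization $\mathbf P$ parallel to a mirror is $-\mathbf P'$, where $\mathbf P'$ is $\mathbf P$ displaced by $D=2z$. Thus $\Delta=\frac12\xi^2\langle\mathbf P,G_0\mathbf P'\rangle$. Integrating the gradient term by parts produces the end charges of the bond and gives Eq. (18). Two mirrors produce images at $\pm nd$ with signs $(-1)^n$.

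The function $s\mapsto e^{-\xi\sqrt s}/\sqrt s$ is decreasing and convex. This implies that $\Delta_{\rm m}$ decreases with $D$, so the alternating image series is bounded by its first term. It also allows us to bound $Y(0)-Y(a)$ by the tangent at $s=D^2$, and $Y(x)$ by $Y(0)$. We find

$$
\Delta_{\rm m}(\xi;D)\le\frac{\alpha a^2}{2D^3}\,(1+y+y^2)e^{-y},\qquad y=\xi D, \tag{C1}
$$

with equality to leading order in $a$. The factor $(1+y+y^2)e^{-y}$ has its maximum $3\exp(-1)$ at $y=1$, which gives $\bar\Delta$.

For $U_0d\ll1$, Eq. (17) reduces to $\Delta(0)/U_0$, and $\sum_n(-1)^{n+1}n^{-3}=3\zeta(3)/4$. For $U_0d\gg1$, it reduces to $(2/\pi U_0^2)\int\Delta\,d\xi$. Using $\int_0^\infty(1+y+y^2)e^{-y}dy=4$ and $\sum_n(-1)^{n+1}n^{-4}=7\pi^4/720$ gives Eq. (19).

## Appendix D: Square Lattice Above a Surface

For the quasistatic undamped metal, a loop has action $U_0\tau_C-\Phi$, with

$$
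\Phi=\frac12\iint d\tau\,d\tau'\,k(\tau-\tau')\;q(\tau)\cdot v\,q(\tau'),\qquad
k(\tau)=\frac{\omega_s}{2}e^{-\omega_s|\tau|},\qquad v(r)=\frac{\alpha}{\sqrt{4z^2+r^2}} .
$$

### 1. Estimates for one loop

Let $\mathbf r(\tau)$ be the electron-hole separation in units of $a$. In a loop with $n$ hops, $|\mathbf r|\le n/2$. For any other pair configuration $q'$, this gives $|q\cdot vq'|\le na\max|v'|$. Integrating $k$ over $\tau>0>\tau'$ yields

$$\eta(C)\le\gamma n,\qquad \gamma=\frac{a\max|v'|}{2\omega_s}=O(z^{-2}).$$

The kernel $v$ is positive, and the Fourier transform of $k$ lies in $[0,1]$. Hence

$$0\le\Phi\le\int d\tau\,[v(0)-v(a|\mathbf r|)]\le\tau_C\min\{v(0),\kappa n^2\}.$$

All distances within the loop are at most $na$, and $v(r)=v(0)-\kappa r^2/a^2+O(r^4z^{-5})$ uniformly in $r$. Charge neutrality then gives

$$\Phi=\Phi_2+O(n^4\tau_Cz^{-5}),\qquad \Phi_2=\kappa\iint d\tau\,d\tau'\,k(\tau-\tau')\,\mathbf r(\tau)\cdot\mathbf r(\tau').$$

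Consequently both $e^\Phi$ and $e^\Phi\cosh\eta$ differ from $1+\Phi_2$ by at most $z^{-4}e^{\gamma n+v(0)\tau_C}$ times a fixed polynomial in $n$ and $\tau_C$.

### 2. Summation

There are at most $8^n$ loops with $n$ hops, and their time integrals give $(U_0+E)^{1-n}$. The remainders are therefore summable when $U_0+E-v(0)>8te^\gamma$. This holds near $E=4J_0$ for large $z$. Indeed, $\langle\Omega_{\mathbf k}^{-1}\rangle_{\mathbf k}$ diverges as $U_0+4J_0\to8t$, so the bare solution has $U_0+4J_0>8t$ strictly.

Let $\Sigma_0$ be the bare loop sum, and let $\Sigma_0[\Phi_2]$ be the same sum with $\Phi_2$ inserted. The slope of $E-\Sigma_0(E)$ is at least one, so

$$E_\pm=4J_0+\frac{\Sigma_0[\Phi_2]}{1-\Sigma_0'}+O(z^{-4}),$$

with the sums evaluated at $E=4J_0$.

The relative coordinate hops with amplitude $-2t$ and has energy $U_0$ away from the origin. Its ground state, normalized to $\psi(0)=1$, is $\psi_{\mathbf k}=U_0/\Omega_{\mathbf k}$. This normalization is the equation for $J_0$ in Sec. IV B.

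Let $K$ be the relative Hamiltonian restricted to $\mathbf r\ne0$. On those sites, the eigenvalue equation reads $\psi=2t(K+E)^{-1}\sum_{|\boldsymbol\delta|=1}|\boldsymbol\delta\rangle$. This is the total weight of loop segments from the origin to $\mathbf r$. Cutting a loop at one time and at two times gives, respectively,

$$1-\Sigma_0'=\|\psi\|^2,\qquad \Sigma_0[\Phi_2]=\kappa\,\omega_s\,\langle\mathbf r\psi,(K+E+\omega_s)^{-1}\mathbf r\psi\rangle .$$

The function $\mathbf r\psi$ is odd, and $K+E$ acts on odd functions as multiplication by $\Omega_{\mathbf k}$. With $\mathbf r\to i\nabla_{\mathbf k}$, we obtain Eq. (22).

For Eq. (23), put $e_{\mathbf k}=4t(\cos k_x+\cos k_y)$ and expand using

$$\langle e^2\rangle_{\mathbf k}=\langle|\nabla e|^2\rangle_{\mathbf k}=16t^2,\qquad\langle e^4\rangle_{\mathbf k}=576t^4,\qquad\langle e^2|\nabla e|^2\rangle_{\mathbf k}=192t^4 .$$

In units of $t^2/U_0^2$, the relative corrections are $56+32b+12b^2$ for the average in the numerator, $16$ for $\langle\Omega_{\mathbf k}^{-2}\rangle_{\mathbf k}$, and $4$ for $J_0$. Subtracting the last two from the first gives Eq. (23).

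## Appendix E: Arbitrary Magnetization

In the quasistatic limit, the Coulomb gauge Hamiltonian [1,6] is

$$H=H_{\rm e}+\sum_\lambda\omega_\lambda b_\lambda^\dagger b_\lambda+\sum_{i\lambda}\gamma_{i\lambda}\,q_i\,(b_\lambda+b^\dagger_\lambda),$$

where $H_{\rm e}$ contains the bare interaction. The induced kernel is

$$v_{ij}(i\xi)=\sum_\lambda\frac{2\omega_\lambda\gamma_{i\lambda}\gamma_{j\lambda}}{\omega_\lambda^2+\xi^2}=W_{ij}[1]-W_{ij}[\varepsilon(i\xi)].$$

The Dirichlet principle states that $\langle\varrho,W\varrho\rangle=\sup_\phi\{2\langle\varrho,\phi\rangle-\langle\nabla\phi,\varepsilon\nabla\phi\rangle\}$. Hence $\varepsilon_1\le\varepsilon_2$ implies $v_1(i\xi)\le v_2(i\xi)$ as matrices.

Couple the electrons to both sets of oscillators, with the couplings scaled by $\sqrt{1-s}$ and $\sqrt s$. This defines a Hamiltonian for each $s\in[0,1]$, with kernel $(1-s)v_1+sv_2$. Let $F_N(s)$ be its free energy in the sector with $N$ reversed spins, relative to that of the free oscillators. Integrating out the oscillators and differentiating gives

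$$\frac{dF_N}{ds}=-\frac T2\sum_{n}\mathrm{tr}\big[(v_2-v_1)(i\xi_n)\,\chi_s(i\xi_n)\big],\qquad \xi_n=2\pi nT .$$

Here $\chi_s$ is the symmetric part of the exact Matsubara correlator of the $q_i$.

For a real vector $x$ and $O=\sum_ix_iq_i$, the Lehmann representation in the exact eigenstates reads

$$x\cdot\chi_s\,x=\frac1{\mathcal Z}\sum_{l,l'}|O_{ll'}|^2\,\frac{(\mathcal E_{l'}-\mathcal E_l)(e^{-\mathcal E_l/T}-e^{-\mathcal E_{l'}/T})}{(\mathcal E_{l'}-\mathcal E_l)^2+\xi_n^2}\ge0 ,$$

where $\mathcal Z$ is the partition function and degenerate terms at $n=0$ are understood as limits. The trace of a product of two positive matrices is nonnegative, so $dF_N/ds\le0$. The polarized state has $q_i=0$, so its free energy does not depend on $s$. This proves the statement at finite temperature, and $T\to0$ gives Eq. (24).
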